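\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vg}{\mathcal{V}_{(\fg,\fg_{\0})}}
\newcommand{\Ve}{\mathcal{V}_{(\fe,\fe_{\0})}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\atyp}{\operatorname{atyp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
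\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}
\title[Support Varieties for Simple Supermodules]{Support Varieties for Simple
$\gl(m|n)$-Supermodules: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BKN2} Boe, Kujawa, and Nakano determined the support varieties of a
finite dimensional simple $\gl(m|n)$-supermodule, both over $\gl(m|n)$ and over
its detecting subalgebra, and found that their dimension is the atypicality. This
paper gives a short proof of their theorem. An averaging argument on cochains
reduces both computations to deciding when the identity operator is a
supercommutator with a given odd element. That question is then settled by highest
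weight theory. The proof needs no equivalence of blocks, no comparison of
extension groups, and no detection theorem for cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\fg=\gl(m|n)$ and $r=\min(m,n)$. Boe, Kujawa, and Nakano
\cite{BKN1} attached two cohomological support varieties to a finite dimensional
$\fg$-supermodule $M$ which is semisimple over $\fg_{\0}$. One of them, $\Ve(M)$,
lies in the odd part $\fe_{\1}\cong\C^{r}$ of a detecting subalgebra $\fe$. The
other, $\Vg(M)$, lies in $\fe_{\1}/W\cong\mathbb{A}^{r}$, where $W$ is the group
of signed permutations. The main theorem of the sequel \cite[Theorem 4.8.1]{BKN2}
concerns a simple supermodule $L(\lambda)$ of atypicality $k$. It states that
$\Ve(L(\lambda))$ is the union of the $k$-dimensional coordinate subspaces of
$\fe_{\1}$, and that
\[
\Vg(L(\lambda))=\Ve(L(\lambda))/W\cong\mathbb{A}^{k}.
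\]
We reprove this in full as Theorem~\ref{T:main}.

\subsection{} The proof in \cite{BKN2} rests on Serganova's equivalence
\cite{Ser1} between a block of atypicality $k$ and the principal block of
$\gl(k|k)$. That equivalence is a limit of translation and restriction functors,
and extension groups have to be followed through a sequence of truncated
subcategories. The proof also uses the rank variety theorem of \cite{BKN1} and a
result of Duflo and Serganova \cite[Lemma 10.4]{DS} on simple
$\gl(k|k)$-supermodules. Kujawa \cite{Kuj} gave a second proof, valid for
$\mathfrak{osp}(m|2n)$ as well, which combines this line of argument with the
generalized Kac--Wakimoto conjecture, proved for $\gl(m|n)$ in \cite{Ser2}.

Another route opened when Lehrer, Nakano, and Zhang \cite{LNZ} showed that
$\Vg(M)=\Ve(M)/W$ for every $M$. They deduce this from an injectivity theorem for
restriction in cohomology, using spectral sequences and two further subalgebras.
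The corresponding result for simple classical Lie superalgebras is proved in
\cite{GGNW} by way of sheaf cohomology. See \cite[Section 4]{GN} for a recent
survey.

\subsection{} None of these results is assumed here. In
Section~\ref{S:homotopies} we show that $x\in\fe_{\1}$ gives a point outside the
support of $M$, for either variety, exactly when $\id_{M}=[x,h]$ for some operator
$h$. The proof extends $h$ to a cochain and takes a determinant. This is the only
cohomological argument in the paper, and it is the main simplification. We have
not found it in the literature, although it is modelled on the way Duflo and
Serganova spread a homotopy over an open subset of the self-commuting cone
\cite[Section 3]{DS}.

In Section~\ref{S:simples} we decide when $h$ exists for $M=L(\lambda)$. The plan
of that section is the one used in \cite{DS} for elements with $[x,x]=0$: central
characters give an upper bound, and translation reduces the lower bound to
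$\gl(k|k)$. The translation step is a small part of Serganova's theory
\cite{Ser1}; we need only one direct summand of one tensor product, and we obtain
it directly. For $\gl(k|k)$, the idea of detecting a trivial summand by a
character of $GL(k)$ comes from \cite[Proposition 4.5.1]{BKN2}. We write down the
relevant vector and linear form, after which one matrix identity replaces both the
study of stabilizers made there and the appeal to \cite[Lemma 10.4]{DS}.

Beyond elementary highest weight theory and complete reducibility for reductive
groups, we quote three standard facts. They are the existence of the central
elements in Section~\ref{SS:atyp}, the restriction theorem \eqref{E:chevalley}
(which is needed to state the result), and the fact that the orbit of a semisimple
element is closed and has reductive stabilizers (Section~\ref{SS:detecting}).

\section{Notation}\label{S:notation}

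\subsection{}\label{SS:basics} The ground field is $\C$. Let $V=\C^{m|n}$ and
$\fg=\gl(m|n)=\End(V)$, with matrix units $E_{i,j}$. Brackets are always
supercommutators. Write $\fg=\fg_{-1}\oplus\fg_{0}\oplus\fg_{1}$, where
$\fg_{0}=\fg_{\0}$ and $\fg_{1}$ (resp.\ $\fg_{-1}$) is the upper right (resp.\
lower left) block. The group $G_{\0}=GL(m)\times GL(n)$ acts on $\fg$ by
conjugation. Let $\F$ be the category of finite dimensional $\fg$-supermodules
which are semisimple over $\fg_{\0}$. Odd homomorphisms are permitted, so a
supermodule is isomorphic to its parity shift.

Let $\fh$ be the diagonal matrices and
$\varepsilon_{1},\dotsc,\varepsilon_{m+n}$ the usual basis of $\fh^{*}$. Highest
weights refer to the upper triangular matrices. For any
$\lambda=\sum\lambda_{i}\varepsilon_{i}\in\fh^{*}$, let $L(\lambda)$ be the simple
supermodule of highest weight $\lambda$. Call $\lambda$ \emph{integral} if all
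$\lambda_{i}\in\Z$, and \emph{dominant} if
$\lambda_{i}-\lambda_{i+1}\in\Z_{\geq0}$ for $i\neq m$. For dominant $\lambda$ one
has the finite dimensional simple $\fg_{\0}$-module $L_{\0}(\lambda)$ and the Kac
supermodule
\[
K(\lambda)=U(\fg)\otimes_{U(\fg_{0}\oplus\fg_{1})}L_{\0}(\lambda),
\]
where $\fg_{1}$ acts on $L_{\0}(\lambda)$ by zero. It is a highest weight
supermodule with unique simple quotient $L(\lambda)$, and these quotients are the
simple objects of $\F$.

\subsection{Atypicality}\label{SS:atyp} Given $\lambda\in\fh^{*}$, put
\[
a_{i}=\lambda_{i}+m+1-i\quad(1\leq i\leq m),\qquad
b_{j}=j-\lambda_{m+j}\quad(1\leq j\leq n).
\]
With the usual form and Weyl vector,
$(\lambda+\rho,\varepsilon_{i}-\varepsilon_{m+j})=a_{i}-b_{j}$. The atypicality
$\atyp(\lambda)$ is the largest number of mutually orthogonal positive odd roots
orthogonal to $\lambda+\rho$. Equivalently, it is the number of linear factors
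which cancel in the rational function
\begin{equation}\label{E:rational}
\prod_{i}(u-a_{i})\Big/\prod_{j}(u-b_{j}).
\end{equation}
If $\lambda$ is dominant, then the $a_{i}$ decrease and the $b_{j}$ increase by
positive integer steps. In that case $\lambda$ is determined by the sets
$A=\{a_{i}\}$ and $B=\{b_{j}\}$, and $\atyp(\lambda)=|A\cap B|$.

For each $d\geq1$ there is an even central element $z_{d}\in U(\fg)$ which acts on
every highest weight supermodule of highest weight $\lambda\in\fh^{*}$ by
\[
p_{d}(\lambda)=\sum_{i}a_{i}^{d}-\sum_{j}b_{j}^{d};
\]
see \cite[Section 2.2]{CW}. The logarithmic derivative of \eqref{E:rational} is
$(m-n)u^{-1}+\sum_{d\geq1}p_{d}(\lambda)u^{-d-1}$. Hence the numbers
$p_{d}(\lambda)$ determine \eqref{E:rational}, and with it $\atyp(\lambda)$.

\subsection{The Detecting Subalgebra}\label{SS:detecting} Let $r=\min(m,n)$ and
let $\fe_{\1}$ have basis
\[
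x_{t}=E_{m+1-t,m+t}+E_{m+t,m+1-t}\qquad(1\leq t\leq r).
\]
For $x=\sum c_{t}x_{t}$, let $\rank(x)$ be the number of nonzero $c_{t}$. Note
that $x$ is a diagonalizable matrix and that $x^{2}=\frac12[x,x]\in\fh$. The
pointwise stabilizer of $\fe_{\1}$ in $G_{\0}$ is a connected reductive group
$E_{\0}\cong(\C^{\times})^{r}\times GL(|m-n|)$. With
$\fe_{\0}=\operatorname{Lie}(E_{\0})$, the detecting subalgebra is
$\fe=\fe_{\0}\oplus\fe_{\1}$. The group $W=\Z_{2}^{r}\rtimes\Sigma_{r}$ acts on
$\fe_{\1}$ by signed permutations of the $x_{t}$.

The action of $G_{\0}$ on $\fg_{\1}$ is that of the symmetric pair
$(\gl(m+n),\gl(m)\oplus\gl(n))$, and $\fe_{\1}$ is a Cartan subspace. By the
Chevalley restriction theorem (see \cite{KR} or \cite{BKN1}), restriction of
functions is an isomorphism
\begin{equation}\label{E:chevalley}
\res:\C[\fg_{\1}]^{G_{\0}}\xrightarrow{\ \simeq\ }\C[\fe_{\1}]^{W}
=\C[\dot X_{1},\dotsc,\dot X_{r}],
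\end{equation}
where $\dot X_{j}(x)$ is the $j$th elementary symmetric polynomial in
$c_{1}^{2},\dotsc,c_{r}^{2}$. Moreover, a diagonalizable element of $\fg_{\1}$ has
a closed $G_{\0}$-orbit \cite{KR}, and therefore a reductive stabilizer
\cite{Mat}.

\subsection{Relative Cohomology and Support Varieties}\label{SS:cohom} Let $\fa$
be $\fg$ or $\fe$, and let $H$ be $G_{\0}$ or $E_{\0}$ accordingly. The relative
cohomology $\HH^{\bullet}(\fa,\fa_{\0};N)$ is computed by the complex
$\Hom_{\fa_{\0}}(S^{\bullet}(\fa_{\1}),N)$ of \cite[Section 2]{BKN1}. We regard a
cochain as an $\fa_{\0}$-equivariant polynomial map $\phi:\fa_{\1}\to N$. Since
$[\fa_{\1},\fa_{\1}]\subseteq\fa_{\0}$, the terms of the differential which
involve brackets drop out. Up to normalizing constants, which affect neither
cocycles nor coboundaries, what is left is
\[
(d\phi)(y)=y.\phi(y).
\]
In particular $R_{\fa}=\HH^{\bullet}(\fa,\fa_{\0};\C)=\C[\fa_{\1}]^{H}$, and this
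ring acts on cohomology by multiplication.

For $M\in\F$ let $I_{\fa}(M)\subseteq R_{\fa}$ be the annihilator of
$\HH^{\bullet}(\fa,\fa_{\0};\End(M))$. The \emph{support variety}
$\mathcal{V}_{(\fa,\fa_{\0})}(M)$ is its zero set in
$\operatorname{MaxSpec}R_{\fa}$. Thus $\Ve(M)\subseteq\fe_{\1}$ and
$\Vg(M)\subseteq\fe_{\1}/W$, and \eqref{E:chevalley} induces the quotient map
\[
\res^{*}=(\dot X_{1},\dotsc,\dot X_{r}):\fe_{\1}\twoheadrightarrow
\fe_{\1}/W=\mathbb{A}^{r}.
\]

An invariant $F\in R_{\fa}$ lies in $I_{\fa}(M)$ if and only if there is a cochain
$h:\fa_{\1}\to\End(M)_{\1}$ with
\begin{equation}\label{E:ann}
F(y)\id_{M}=[y,h(y)]\qquad\text{for all }y\in\fa_{\1}.
\end{equation}
Indeed, \eqref{E:ann} says that $F$ kills the class of $\id_{M}$, and it implies
$F\phi=d(h\phi)$ for every cocycle $\phi$.

\section{Support Varieties and Homotopies}\label{S:homotopies}

\subsection{The Duflo--Serganova Functor} For an odd operator $x$ on a superspace
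$M$, set
\[
M_{x}=\Ker x/(\Ker x\cap xM).
\]
This construction was introduced in \cite{DS} for $x^{2}=0$; for semisimple
$x^{2}$ see \cite[Section 10]{GHSS}. It clearly commutes with direct sums. We
include the proof of the other well known property which we need.

\begin{lemma}\label{L:homotopy}
Suppose that $x^{2}$ is diagonalizable on $M$. Then $M_{x}=0$ if and only if
$xh+hx=\id_{M}$ for some odd operator $h$. In that case $(M\otimes N)_{x}=0$ for
every superspace $N$ with an odd operator $x$.
\end{lemma}

\begin{proof}
If $h$ exists and $xv=0$, then $v=x(hv)$. The same argument applies to
$M\otimes N$ with the operator $h\otimes1$. Conversely, let $M_{x}=0$. On the
eigenspaces of $x^{2}$ with nonzero eigenvalue take $h=\frac12x^{-1}$. Write
$\Ker x^{2}=\Ker x\oplus C$ as superspaces. Then $x:C\to\Ker x$ is bijective, and
we take $h$ to be its inverse on $\Ker x$ and zero on $C$.
\end{proof}

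\subsection{Evaluation of Cochains} Evaluating \eqref{E:ann} at a point where $F$
does not vanish produces a homotopy as in Lemma~\ref{L:homotopy}. The next proof
reverses this process.

\begin{theorem}\label{T:pointwise}
For $M\in\F$ and $x\in\fe_{\1}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $M_{x}\neq0$;
\item[(b)] $x\in\Ve(M)$;
\item[(c)] $\res^{*}(x)\in\Vg(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fa$ and $H$ be as in Section~\ref{SS:cohom}. We must show that $M_{x}=0$ if
and only if $F(x)\neq0$ for some $F\in I_{\fa}(M)$. By \eqref{E:ann} one has
$I_{\fa}(M\oplus N)=I_{\fa}(M)\cap I_{\fa}(N)$, so we may take $M$ indecomposable.
The weights of $\End(M)$ then lie in the root lattice. Hence the action of
$\fg_{\0}$ on $\End(M)$ integrates to a rational action of $G_{\0}$ by inner
automorphisms.

If $F\in I_{\fa}(M)$ and $F(x)\neq0$, then \eqref{E:ann} gives
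$\id_{M}=[x,h(x)/F(x)]$, so $M_{x}=0$.

Conversely, suppose that $[x,h_{0}]=\id_{M}$ with $h_{0}$ odd. The orbit $Hx$ is
closed and the stabilizer $H_{x}$ is reductive: for $\fa=\fg$ see
Section~\ref{SS:detecting}, and for $\fa=\fe$ the orbit is a point. Projecting
onto $H_{x}$-invariants, we may assume that $H_{x}$ fixes $h_{0}$. Then
$gx\mapsto gh_{0}$ is an $H$-equivariant regular map
$Hx\cong H/H_{x}\to\End(M)_{\1}$. Since $Hx$ is closed, this map extends to a
polynomial map $h$ on $\fa_{\1}$. Since $H$ is reductive, the extension can be
chosen equivariant.

Put $\phi=dh$, so that $\phi(y)=[y,h(y)]$ and $\phi(x)=\id_{M}$. As $d\phi=0$, the
even operator $\phi(y)$ commutes with $y$. So does its adjugate $\adj\phi(y)$,
which is a polynomial in $\phi(y)$. Therefore
\[
[y,\,h(y)\adj\phi(y)]=\phi(y)\adj\phi(y)=\det\phi(y)\cdot\id_{M}.
\]
The map $h\cdot\adj\phi$ is polynomial and equivariant. By \eqref{E:ann} the
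invariant $F=\det\phi$ lies in $I_{\fa}(M)$, and $F(x)=1$.
\end{proof}

In particular, the set of $x\in\fe_{\1}$ with $M_{x}\neq0$ is closed by (b) and
$W$-stable by (c). Since $\res^{*}$ is onto, we also recover the equality of
\cite{LNZ},
\begin{equation}\label{E:quotient}
\Vg(M)=\res^{*}\bigl(\Ve(M)\bigr).
\end{equation}

\section{The Simple Supermodules of $\gl(m|n)$}\label{S:simples}

\subsection{} It remains to find the $x\in\fe_{\1}$ for which
$L(\lambda)_{x}\neq0$. For $0\leq s\leq r$ let $J_{s}=\{m-s+1,\dotsc,m+s\}$, and
let $\fl_{s}\cong\gl(s|s)$ be the span of the $E_{i,j}$ with $i,j\in J_{s}$. This
subalgebra contains $x_{1},\dotsc,x_{s}$. The following standard observation is
used in both the upper and the lower bound.

\begin{lemma}\label{L:levi}
Let $\lambda\in\fh^{*}$ and let $v_{\lambda}\in L(\lambda)$ be a highest weight
vector. Then $N=U(\fl_{s})v_{\lambda}$ is a simple $\fl_{s}$-supermodule and an
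$\fl_{s}$-direct summand of $L(\lambda)$.
\end{lemma}

\begin{proof}
The simple roots of $\fl_{s}$ are simple roots of $\fg$. By the PBW theorem, $N$
is therefore the sum of the weight spaces whose weights are congruent to $\lambda$
modulo the root lattice of $\fl_{s}$. The other weight spaces form a complement.
The positive root vectors outside $\fl_{s}$ kill $N$ for weight reasons. So any
highest weight vector for $\fl_{s}$ in $N$ is one for $\fg$, and is a multiple of
$v_{\lambda}$. Thus $N$ is simple.
\end{proof}

\subsection{Central Characters} The upper bound adapts the argument of
\cite[Section 6]{DS} to elements of $\fe_{\1}$.

\begin{prop}\label{P:upper}
Let $\lambda$ be dominant and $x\in\fe_{\1}$. If $L(\lambda)_{x}\neq0$, then
$\rank(x)\leq\atyp(\lambda)$.
\end{prop}

\begin{proof}
Using $W$, assume that $x=c_{1}x_{1}+\dotsb+c_{s}x_{s}$ with all $c_{t}\neq0$.
Write $V=V'\oplus V''$, where $V'$ is spanned by the basis vectors indexed by
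$J_{s}$ and $V''$ by the others. Then $\fg=\fc\oplus\fq$, where
\[
\fc=\gl(V''),\qquad \fq=(V'\otimes V^{*})\oplus(V''\otimes(V')^{*}).
\]
Both summands are stable under $x$ and $\fc$. Since $[x,\fc]=0$, the space $M_{x}$
is a $\fc$-supermodule for every $\fg$-supermodule $M$. Since $x$ is invertible on
$V'$ and on $(V')^{*}$, Lemma~\ref{L:homotopy} gives $\fq_{x}=0$.

Decompose the tensor algebra as $T(\fg)=T(\fc)\oplus T'$, where $T'$ is the sum of
the tensor products of copies of $\fc$ and $\fq$ having at least one factor $\fq$.
By the same lemma $T'_{x}=0$. Symmetrization lifts $z_{d}$ to a $\fg$-invariant
element of $T(\fg)$. Its two components are killed by $x$ and by $\fc$, so the
component in $T'$ lies in $xT'$. Mapping back to $U(\fg)$, we obtain
\[
z_{d}=z_{d}'+[x,u_{d}],
\]
with $z_{d}'$ central in $U(\fc)$ and $u_{d}\in U(\fg)$. It follows that $z_{d}$
and $z_{d}'$ induce the same operator on every $M_{x}$.

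The nonzero finite dimensional $\fc$-supermodule $L(\lambda)_{x}$ contains a
highest weight vector, say of weight $\nu$. Extend $\nu$ to $\fh$ by setting
$\nu_{i}=0$ for $i\in J_{s}$, and consider $L(\nu)$, which may be infinite
dimensional. By Lemma~\ref{L:levi}, $v_{\nu}$ spans a trivial $\fl_{s}$-direct
summand of $L(\nu)$. Its class in $L(\nu)_{x}$ is thus nonzero, and is again a
highest weight vector of weight $\nu$ for $\fc$. The scalar by which $z_{d}'$ acts
on such a vector depends only on the weight. Hence $p_{d}(\lambda)=p_{d}(\nu)$ for
all $d$, and $\atyp(\lambda)=\atyp(\nu)$ by Section~\ref{SS:atyp}. Finally
$\atyp(\nu)\geq s$, because $\nu$ has $a_{m+1-t}=t=b_{t}$ for $1\leq t\leq s$.
\end{proof}

\subsection{Maximal Atypicality for $\gl(k|k)$} The lower bound comes from the
following calculation.

\begin{prop}\label{P:full}
Let $\fg=\gl(k|k)$ and let $N$ be the simple supermodule of highest weight
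$(\kappa_{1},\dotsc,\kappa_{k}\,|\,{-\kappa_{k}},\dotsc,-\kappa_{1})$, where
$\kappa_{1}\geq\dotsb\geq\kappa_{k}$ are integers. Then $N_{x}\neq0$ for all $x$
in a dense open subset of $\fe_{\1}$.
\end{prop}

\begin{proof}
Let $\sigma:GL(k)\to GL(S)$ be the simple representation of highest weight
$\kappa$, with differential $\dot\sigma$. For $g\in GL(k)$ and $Y\in\gl(k)$, the
equation $g^{-1}(gY)g=Yg$ gives
\begin{equation}\label{E:identity}
\sigma(g^{-1})\,\dot\sigma(gY)=\dot\sigma(Yg)\,\sigma(g^{-1}).
\end{equation}

The eigenspaces of $\diag(I_{k},0)$ define a grading
$N=N^{0}\oplus N^{-1}\oplus\dotsb$ compatible with that of $\fg$, in which
$N^{-1}=\fg_{-1}N^{0}$. The top piece is $N^{0}=S\boxtimes S^{*}=\End(S)$, with
\[
\diag(Y_{1},Y_{2}).\psi=\dot\sigma(Y_{1})\psi-\psi\,\dot\sigma(Y_{2}).
\]
Let $x=\sum c_{t}x_{t}=\left(\begin{smallmatrix}0&P\\Q&0\end{smallmatrix}\right)$
with all $c_{t}\neq0$, so that $QP=\diag(c_{1}^{2},\dotsc,c_{k}^{2})$. Define a
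vector $v\in N^{0}$, and a linear form $f$ on $N$ which vanishes in negative
degrees, by
\[
v=\sigma(Q^{-1}),\qquad f(\psi)=\tr\bigl(\sigma(P^{-1})\psi\bigr)
\quad(\psi\in N^{0}).
\]

First we show that $xv=0$. For
$y=\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)\in\fg_{1}$ one has
$yv=0$ and $[x,y]=\diag(YQ,QY)$. So by \eqref{E:identity},
\[
y(xv)=[x,y]v=\dot\sigma(YQ)\sigma(Q^{-1})-\sigma(Q^{-1})\dot\sigma(QY)=0.
\]
Thus $xv\in N^{-1}$ is killed by $\fg_{1}$, and the subsupermodule it generates
lies in negative degrees. As $N$ is simple, $xv=0$.

Next we show that $f(xN)=0$. By the grading, it is enough to consider the vectors
$xy\psi$ with $\psi\in N^{0}$ and
$y=\left(\begin{smallmatrix}0&0\\Y&0\end{smallmatrix}\right)\in\fg_{-1}$. Here
$yx\psi\in N^{-2}$ and $[x,y]=\diag(PY,YP)$. So by \eqref{E:identity} again,
\[
f(xy\psi)=f([x,y]\psi)
=\tr\Bigl(\bigl(\sigma(P^{-1})\dot\sigma(PY)-\dot\sigma(YP)\sigma(P^{-1})\bigr)
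\psi\Bigr)=0.
\]

It follows that $v$ has nonzero class in $N_{x}$ whenever
\[
f(v)=\tr\sigma\bigl(\diag(c_{1}^{-2},\dotsc,c_{k}^{-2})\bigr)
\]
is nonzero. This Laurent polynomial takes the value $\dim S$ at
$c_{1}=\dotsb=c_{k}=1$, so it is nonzero on a dense open set.
\end{proof}

\subsection{Translation} We now move an arbitrary dominant integral weight to one
whose restriction to $\fl_{k}$ has the form just considered. Write $V^{+}=V$ and
$V^{-}=V^{*}$. For dominant $\nu$, the tensor identity and Pieri's rule for
$\fg_{\0}$ give a filtration of $K(\nu)\otimes V^{\pm}$ with one section
$K(\nu\pm\varepsilon_{j})$ for each $j$ such that $\nu\pm\varepsilon_{j}$ is
dominant.

\begin{prop}\label{P:translation}
Let $\lambda$ be dominant integral, with associated sets $(A,B)$. Suppose that a
transposition $\tau=(t,t+1)$ of $\Z$ changes exactly one of the two sets, and let
$\mu$ be the dominant weight with sets $(\tau A,\tau B)$. Then $L(\mu)$ is a
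direct summand of $L(\lambda)\otimes V^{+}$ or of $L(\lambda)\otimes V^{-}$.
\end{prop}

\begin{proof}
Adding some $\varepsilon_{j}$ to a weight either raises one of the $a$'s from $u$
to $u+1$, or lowers one of the $b$'s from $u+1$ to $u$. In both cases $p_{2}$
increases by $2u+1$. So $\mu=\lambda\pm\varepsilon_{i}$ for some $i$ and some
sign, which we now fix. If $\lambda\pm\varepsilon_{j}$ is dominant and has the
same value of $p_{2}$ as $\mu$, then the corresponding $u$ equals $t$. That weight
is then obtained by changing one of $A$, $B$ by $\tau$, so it is $\mu$. By
symmetry, $\lambda$ is the only dominant weight $\mu\mp\varepsilon_{j}$ at which
$p_{2}$ equals $p_{2}(\lambda)$.

Let $\operatorname{pr}_{\nu}$ be the exact functor which takes the generalized
eigenspace of $z_{2}$ with eigenvalue $p_{2}(\nu)$. The filtrations above yield
\begin{equation}\label{E:kac}
\operatorname{pr}_{\mu}(K(\lambda)\otimes V^{\pm})\cong K(\mu),\qquad
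\operatorname{pr}_{\lambda}(K(\mu)\otimes V^{\mp})\cong K(\lambda).
\end{equation}
By the first isomorphism, the direct summand
$N=\operatorname{pr}_{\mu}(L(\lambda)\otimes V^{\pm})$ is a quotient of $K(\mu)$.
Now use the adjunction
\[
\Hom_{\fg}(K(\nu),L(\lambda)\otimes V^{\pm})\cong
\Hom_{\fg}(K(\nu)\otimes V^{\mp},L(\lambda)).
\]
For $\nu=\mu$ the right side is nonzero by the second isomorphism in
\eqref{E:kac}, so $N\neq0$. Let $L(\nu)$ be a simple subsupermodule of $N$. For
this $\nu$ the left side is nonzero, so $L(\lambda)$ is a quotient of some section
$K(\nu\mp\varepsilon_{j})$. Thus $\nu=\lambda\pm\varepsilon_{j}$ and
$p_{2}(\nu)=p_{2}(\mu)$, which forces $\nu=\mu$. The subsupermodule $L(\mu)$ then
contains the one dimensional $\mu$ weight space of $N$, and that space generates
$N$. Hence $N=L(\mu)$.
\end{proof}

\begin{corollary}\label{C:stable}
Let $\lambda$ be dominant integral of atypicality $k$. Then there are $E\in\F$ and
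a dominant integral weight $\mu$ such that $L(\mu)$ is a direct summand of
$L(\lambda)\otimes E$ and
\[
\mu_{m+t}=-\mu_{m+1-t}\qquad(1\leq t\leq k).
\]
\end{corollary}

\begin{proof}
Let $C$ be the symmetric difference of $A$ and $B$.
Proposition~\ref{P:translation} applies whenever $t\in C$ and $t+1\notin C$. We
may therefore apply it to each element of $C$ in turn, from the largest to the
smallest. This replaces $C$ by $C+1$, preserves $|A\cap B|=k$, and increases no
element of $A\cap B$. Repeat until every element of $C$ exceeds every element of
$A\cap B$. For the resulting weight $\mu$, the $k$ smallest elements of $A$ are
also the $k$ smallest elements of $B$. That is, $a_{m+1-t}=b_{t}$ for
$1\leq t\leq k$, which is the stated condition.
\end{proof}

\subsection{The Support Varieties} We can now prove \cite[Theorem 4.8.1]{BKN2}.

\begin{theorem}\label{T:main}
Let $L(\lambda)$ be a finite dimensional simple $\gl(m|n)$-supermodule of
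atypicality $k$, and let $\widetilde{\fe}_{\1}$ be the span of
$x_{1},\dotsc,x_{k}$. Then:
\begin{enumerate}
\item[(a)] $\res^{*}(\widetilde{\fe}_{\1})=\res^{*}\bigl(\Ve(L(\lambda))\bigr)
=\Vg(L(\lambda))\cong\mathbb{A}^{k}$.
\item[(b)] $\Ve(L(\lambda))=W\cdot\widetilde{\fe}_{\1}
=\{x\in\fe_{\1}\mid\rank(x)\leq k\}$, a union of $\binom{r}{k}$ subspaces of
dimension $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b), in which the second equality is clear. By
Theorem~\ref{T:pointwise}, $\Ve(L(\lambda))$ is the set of $x$ with
$L(\lambda)_{x}\neq0$, and it is closed and $W$-stable. By
Proposition~\ref{P:upper} it is contained in $W\cdot\widetilde{\fe}_{\1}$. So it
suffices to show that $L(\lambda)_{x}\neq0$ for all $x$ in a dense subset of
$\widetilde{\fe}_{\1}$.

If $k=0$, then $x=0$ and $L(\lambda)_{x}=L(\lambda)$. If $k>0$, then $A$ meets
$B$, so $A\cup B\subseteq c+\Z$ for some $c\in\C$. Tensoring with the one
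dimensional representation $-c\cdot\operatorname{str}$ subtracts $c$ from all the
$a_{i}$ and $b_{j}$ and leaves the action of $\fg_{\1}$ unchanged. We may thus
assume that $\lambda$ is integral. Take $\mu$ as in Corollary~\ref{C:stable}. By
Lemma~\ref{L:levi}, $L(\mu)$ has an $\fl_{k}$-direct summand to which
Proposition~\ref{P:full} applies. Hence $L(\mu)_{x}\neq0$ for $x$ in a dense
subset of $\widetilde{\fe}_{\1}$. For these $x$ one has
$(L(\lambda)\otimes E)_{x}\neq0$, so $L(\lambda)_{x}\neq0$ by
Lemma~\ref{L:homotopy}. This proves (b).

The equalities in (a) follow from (b) and \eqref{E:quotient}. Finally,
$x=\sum c_{t}x_{t}$ has rank at most $k$ if and only if $u^{r-k}$ divides
\[
\prod_{t=1}^{r}(u+c_{t}^{2})=u^{r}+\dot X_{1}(x)u^{r-1}+\dotsb+\dot X_{r}(x).
\]
Since $\res^{*}$ is onto, $\Vg(L(\lambda))$ is the coordinate subspace
$\dot X_{k+1}=\dotsb=\dot X_{r}=0$ of $\mathbb{A}^{r}$.
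\end{proof}

\subsection{} Two consequences noted in \cite{BKN2} follow at once. Both support
varieties of $L(\lambda)$ have dimension $\atyp(\lambda)$, as predicted by the
atypicality conjecture \cite[Conjecture 7.2.1]{BKN1}. Also, if
$\atyp(\lambda)<r$, then $\id_{L(\lambda)}$ is a supercommutator by
Proposition~\ref{P:upper} and Lemma~\ref{L:homotopy}. Taking the supertrace shows
that $L(\lambda)$ has superdimension zero (see also \cite{DS}).

\end{document}
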